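\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{ThI}{Theorem}
\newtheorem{CoI}[ThI]{Corollary}
\theoremstyle{definition}
\newtheorem{Df}[Th]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}

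\title[Sharp Morse index stability]{Sharp Morse Index Stability for the Ginzburg--Landau Approximation of Conformally Invariant Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sequences of critical points, with bounded energy, of
\[
\fL_\ep(u)=\int_\Sigma\Big(\frac12|du|_h^2+\frac1{\ep^2}F(u)\Big)dvol_h+u^*\alpha ,
\]
where $F$ vanishes non-degenerately on an arbitrary closed manifold $\cN^n\subset\R^m$. We first estimate the energy density point-wise along the whole bubble tree. We then prove that the Morse index plus nullity is eventually at most the corresponding sum over the weak limit and the $Q$ bubbles, \emph{minus $2Q$}. For homogeneous problems, such as the Ginzburg--Landau approximation of harmonic maps into $S^n$, the correction improves to $nQ$. Both constants are optimal in this class of Lagrangians. The results also hold for $\ep=0$, where they sharpen the known inequality for harmonic maps.
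\end{abstract}

\maketitle

\section*{Introduction}

Let $(\Sigma,h)$ be a closed connected oriented surface, $\cN^n\subset\R^m$ a closed submanifold and $\alpha$ a $2$-form. Da Lio, Gianocca and Rivi\`ere \cite{DLGR} studied the \emph{extended Morse index} $\Ind^*=\Ind+\Null$ of critical points $u\colon\Sigma\to\cN$ of
\[
\fL(u)=\int_\Sigma\frac12|du|_h^2\,dvol_h+u^*\alpha .
\]
They showed that if critical points $u_k$ bubble tree converge to a weak limit $v^0$ and bubbles $v^1,\dots,v^Q$, then for $k$ large
\begin{equation}\label{old}
\Ind^*(u_k)\le\sum_{j=0}^Q\Ind^*(v^j).
\end{equation}
For harmonic maps this is due to Yin \cite{Yin1,Yin2}. An independent proof was found by Hirsch and Lamm \cite{HL}. The lower semi-continuity of the index is more elementary, see \cite{MR,KS}. Versions of \eqref{old} are now known for Sacks--Uhlenbeck maps into spheres \cite{DRS1} and, with extra terms, on degenerating surfaces \cite{DRS2}.

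Since $\fL$ fails the Palais--Smale condition, it is natural to relax the constraint and consider
\[
\fL_\ep(u)=\fL(u)+\frac1{\ep^2}\int_\Sigma F(u)\,dvol_h,\qquad u\colon\Sigma\to\R^m .
\]
For $\alpha=0$ the blow-up analysis goes back to Lin and Wang \cite{LW1,LW2}; see also \cite{Li}. Da Lio and Gianocca \cite{DLG} proved \eqref{old} for critical points of $\fL_{\ep_k}$ in the case
\begin{equation}\label{GL}
\cN=S^n,\qquad F(y)=\tfrac14(1-|y|^2)^2,\qquad \alpha=0,
\end{equation}
writing the argument for one bubble. Their proof rests on the conservation law $\dv(u\wedge\nabla u)=0$, and they leave general $\cN$ and $\alpha$ open.

We treat the general case, and we show that \eqref{old} is never an equality when there is a bubble. All data are smooth, and we assume:
\begin{itemize}
\item $F\ge0$, $F^{-1}(0)=\cN$, $D^2F$ is positive definite on the normal spaces of $\cN$, and $y\cdot\nabla F(y)\ge0$ for large $|y|$;
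\item $\alpha$ is a compactly supported $2$-form on $\R^m$ (every $2$-form on $\cN$ extends to one).
\end{itemize}
By $\fL_0$ we mean $\fL$ restricted to $\cN$-valued maps. Throughout the paper, either $0<\ep_k\to0$ or $\ep_k=0$ for all $k$, and $u_k$ is a smooth critical point of $\fL_{\ep_k}$ with
\[
\sup_k\int_\Sigma e_k<\infty,\qquad e_k:=\tfrac12|du_k|^2+\ep_k^{-2}F(u_k).
\]
Terms containing $F$ are omitted when $\ep_k=0$.

A bubble $v^j$ is a non-constant limit of $u_k(x^j_k+\delta_k^j\,\cdot)$. Its nature, and the meaning of its index, depend on
\[
\tau_j=\lim_{k\to\infty}(\delta_k^j/\ep_k)^2\in[0,\infty].
\]
\begin{itemize}
\item If $\tau_j=\infty$, then $v^j\colon S^2\to\cN$ is a critical point of $\fL_0$, with the usual index and nullity. The same applies to $v^0\colon\Sigma\to\cN$, and we set $\tau_0=\infty$.
\item If $\tau_j<\infty$, then $v^j\colon S^2\to\R^m$ is a critical point of $\fL(v)+\tau_j\int_\C F(v)$ for unconstrained variations. Its index and nullity refer to this functional.
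\end{itemize}
The second case does not occur if $\alpha=0$ or $\ep_k=0$.

Our first result uses the following weights, in which the index $k$ is suppressed. Set $\delta_0=1$, $\rho_0\equiv1$ and
\begin{equation}\label{weights}
\rho_j=\delta_j+\dist(\cdot,x_j)\ \ (j\ge1),\qquad \rho=\min_{0\le j\le Q}\rho_j,\qquad
\om_j=\frac{\rho\,\delta_j}{\rho_j^2},\qquad \om=\max_{0\le j\le Q}\om_j\le1 .
\end{equation}

\begin{ThI}\label{thpoint}
A subsequence of $u_k$ bubble tree converges (Definition \ref{dfbt}). Along any bubble tree converging sequence and for every $0<\beta<2$,
\[
\rho^2e_k\le C_\beta\,\om^\beta\quad\text{on }\Sigma .
\]
\end{ThI}

In the neck of a single bubble this reads $|x|^2e_k\le C(|x|^\beta+\delta_k^\beta|x|^{-\beta})$. In \cite{DLG} such an estimate is obtained for \eqref{GL} and some $\beta<1$. For harmonic maps, Yin \cite{Yin2} reaches $\beta=2$.

To state the main result, let $\mathfrak k$ be the space of Killing fields of $\R^m$ whose flows preserve $F$ and $d\alpha$. If $\ep_k=0$, take instead the Killing fields of $\cN$ preserving $d\alpha|_\cN$. For $j\ge1$ put
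\[
d_j=\max\big\{2,\ \dim\{Y(v^j(\infty)):Y\in\mathfrak k\}\big\}.
\]

\begin{ThI}\label{thmain}
Suppose that $u_k$ bubble tree converges to $(v^0,v^1,\dots,v^Q)$. Then for $k$ large
\begin{equation}\label{new}
\sum_{j=0}^Q\Ind(v^j)\le\Ind(u_k),\qquad
\Ind^*(u_k)\le\sum_{j=0}^Q\Ind^*(v^j)-\sum_{j=1}^Qd_j .
\end{equation}
In particular, for every $\cN$, $F$ and $\alpha$,
\[
\Ind^*(u_k)\le\sum_{j=0}^Q\Ind^*(v^j)-2Q,\qquad \Null(u_k)\le\sum_{j=0}^Q\Null(v^j)-2Q .
\]
\end{ThI}

\begin{CoI}
For the Ginzburg--Landau energy \eqref{GL}, and for harmonic maps into a homogeneous $\cN^n$, one has for $k$ large
\[
\Ind^*(u_k)\le\sum_{j=0}^Q\Ind^*(v^j)-nQ .
\]
\end{CoI}

The correction comes from Jacobi fields which take different values at the two ends of a neck. One might hope to discard all such fields. The next result shows that this is impossible, that our constants are optimal, and that the parameters $\tau_j$ cannot be ignored.

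\begin{ThI}\label{thsharp}\leavevmode
\begin{enumerate}
\item[i)] Let $n\ge2$ and $Q\ge1$. The upper bound in \eqref{new} is attained with $\dim\cN=n$ and all $d_j=2$. It is also attained by a homogeneous problem with all $d_j=n$. Both statements hold for harmonic maps, and for $\ep_k>0$ with suitable $\alpha$ and all $\tau_j=\infty$.
\item[ii)] There are harmonic maps with one bubble such that $\Ind^*(u_k)>\Ind(v^0)+\Ind(v^1)+\dim\mathcal J$. Here $\mathcal J$ is the space of pairs of Jacobi fields along $v^0$ and $v^1$ which agree at the attaching point.
\item[iii)] There is a sequence with one bubble $v^1$, such that $\tau_1=0$ and $v^1$ is a critical point of $\fL_0$, for which \eqref{old} fails if $\Ind^*(v^1)$ is computed with respect to $\fL_0$.
\end{enumerate}
\end{ThI}

\textbf{Discussion.} Theorem \ref{thpoint} follows from one blow-up argument, with no conservation law. As in \cite{LW2}, the favourable sign of the potential in Pohozaev's identity is essential. The weight $\om$ is essentially that of \cite{Yin2}. The selection of bubbles by weighted maxima, and the radius of influence used in Section \ref{secneck}, are borrowed from the blow-up theory of Yamabe-type equations \cite{DHR}.

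For Theorem \ref{thmain} we cut $\Sigma$ along one circle around each bubble, as in Neumann bracketing. A compactness argument, which plays the role of the weighted diagonalizations of \cite{DLGR,DLG,HL}, shows that \eqref{old} survives when variations may jump across the circles. We then enlarge the non-positive space of $u_k$ by $\sum d_j$ almost null variations which do jump. With enough symmetry these come from Killing fields. In general they have the form $\re(b\,z^{p+1}\p_zu_k)$, and the main difficulty is to find a circle on which $\p_zu_k$ is dominated by a single Laurent mode $z^{-p-1}$. Rotational Jacobi fields of bubbles were used in the opposite direction by Gao and Zhu \cite{GZ}, to produce additional negative directions for Sacks--Uhlenbeck maps.

\medskip
\textbf{Further directions.} Our equality cases with $\ep_k>0$ have $\alpha\neq0$. We do not know whether the correction $nQ$ is attained for the particular energy \eqref{GL}. Nor do we treat the endpoint $\beta=2$ in Theorem \ref{thpoint}.

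\section{Preliminaries and notation}

It suffices to prove each assertion along a subsequence of an arbitrary subsequence. We therefore extract subsequences freely, take $k$ large, and often drop the index $k$. Constants are independent of $k$. We write $A\simeq B$ if $A/B$ is bounded above and below by positive constants, and $A\ll B$ if $A/B\to0$.

Let $\sd=\dist(\cdot,\cN)$, let $\pi$ be the nearest point projection onto $\cN$, and define $H$ by $H(y)(a,b)\cdot c=d\alpha_y(c,a,b)$. In a conformal chart with $h=e^{2\lambda}|dz|^2$, the Euler--Lagrange equation is
\begin{equation}\label{EL}
\Delta u=\kappa\nabla F(u)+H(u)(\p_1u,\p_2u),\qquad \kappa=\ep^{-2}e^{2\lambda},
\end{equation}
and we use the density $e=\frac12|\nabla u|^2+\kappa F(u)$. For $\ep=0$ the equation says that
\[
\ell_u:=\Delta u-H(u)(\p_1u,\p_2u)
\]
is normal to $\cN$. Then $\ell_u$ is a quadratic expression in $\nabla u$, and $|\Delta u|\le C|\nabla u|^2$. In that case all terms containing $\kappa$ are to be read as zero, and all variations are tangent to $\cN$.

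Choose $R_0$ so that $\cN\cup\operatorname{supp}\alpha\subset B_{R_0}$ and $y\cdot\nabla F\ge0$ outside $B_{R_0}$. Then $|u_k|^2$ is subharmonic where $|u_k|>R_0$. If $\max|u_k|>R_0$, it follows that $|u_k|$ is constant and $\int e_k\ge c\ep_k^{-2}$. Hence $|u_k|\le R_0$ for $k$ large. On $\overline B_{R_0}$ we have $F\simeq\sd^2$ and $|\nabla F|\le C\sd$, so $\sqrt F$ is Lipschitz.

\subsection{Local estimates}
Discs are taken in fixed conformal charts, and their radii are smaller than a fixed small constant. The barrier argument in the next proof is that of \cite{LW2,DLG}.

\begin{Lm}\label{lmloc}
Suppose $r^2e\le\mu^2$ on $B_{2r}(x)$, where $0<\mu\le C_1$. Put $\vartheta=\min(r/\ep,\ep/r)$. Then, with $C=C(C_1)$,
\begin{equation}\label{loc}
r^2\sup_{B_r(x)}\big(\kappa\,\sd(u)+|\Delta u|\big)\le C\mu(\mu+\vartheta),\qquad
\osc_{B_r(x)}\frac r\ep\sqrt{F(u)}\le C\mu\vartheta .
\end{equation}
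If $r\ge\ep$, the oscillation can be replaced by the supremum.
\end{Lm}

\pf{Lemma \ref{lmloc}} The case $\ep=0$ is clear. Rescale to $r=1$, so that $\kappa\simeq K:=r^2/\ep^2$ and $\sd(u)\le C\mu K^{-1/2}$. For bounded $K$ this gives the bound on $\kappa\sd(u)$.

For large $K$, the map $u$ stays in a small tubular neighbourhood of $\cN$. There, away from $\cN$, we have $D^2\sd\ge-C$ and $\nabla\sd\cdot\nabla F\ge c\,\sd$. Therefore
\[
\Delta\,\sd(u)\ge cK\sd(u)-C\mu^2\qquad\text{where }\sd(u)>0 .
\]
Given $z_0\in B_1(x)$, the function $C'\mu^2K^{-1}+C'\mu K^{-1/2}\exp\big(c'\sqrt K(|z-z_0|^2-1)\big)$ is a supersolution on $B_1(z_0)$ for $c'$ small and $C'$ large. It dominates $\sd(u)$ on the boundary. Thus $K\sd(u(z_0))\le C\mu(\mu+K^{-1/2})$.

The bound on $\Delta u$ follows from \eqref{EL}. Finally, $\sqrt{KF(u)}\le C\sqrt K\sd(u)\le C\mu\vartheta$ if $K\ge1$, while $|\nabla\sqrt{KF(u)}|\le C\mu\vartheta$ if $K\le1$. \qed

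\begin{Lm}[Pohozaev identities]\label{lmpoh}
Let $D$ be a disc of radius $r$, with outer normal $\nu\in\C$ and unit tangent $\mathbf t$. If $\xi$ is holomorphic near $\overline D$, then
\begin{equation}\label{pohC}
\int_{\p D}\xi\nu\;\p_zu\cdot\p_zu=\frac12\int_{\p D}\xi\bar\nu\,\kappa F(u)-\int_D\p_z(\xi\kappa)F(u),
\end{equation}
where the dot product is complex bilinear. Moreover,
\begin{equation}\label{poh}
2\int_D\kappa F(u)+r\int_{\p D}|\p_\nu u|^2\le r\int_{\p D}\big(|\p_{\mathbf t}u|^2+2\kappa F(u)\big).
\end{equation}
\end{Lm}

\pf{Lemma \ref{lmpoh}} The vector $H(u)(\p_1u,\p_2u)$ is orthogonal to $\p_1u$ and $\p_2u$. Hence $\p_{\bar z}(\p_zu\cdot\p_zu)=\frac12\kappa\,\p_z(F(u))$. Multiplying by $\xi$ and integrating by parts gives \eqref{pohC}. For \eqref{poh}, centre $D$ at $0$, take $\xi=z$ and take real parts. Then use $4\re(\nu^2\p_zu\cdot\p_zu)=|\p_\nu u|^2-|\p_{\mathbf t}u|^2$, and $\re\p_z(z\kappa)\ge\kappa/2$ on small discs. \qed

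\subsection{Bubble tree convergence}
We use two known facts about the limit equations.
\begin{itemize}
\item Bounded $W^{1,2}$ weak solutions of the Euler--Lagrange equation of $\fL$, with target $\cN$ or $\R^m$, are continuous \cite{Riv}, and hence smooth.
\item If $v$ is smooth and non-constant on a connected surface and $|\Delta v|\le C|\nabla v|$, then $\nabla v$ has only isolated zeros, each of finite order \cite{HW}.
\end{itemize}

\begin{Lm}\label{lmcomp}
Let $s_k\to0$ and $s_k^2\kappa(y_k)\to\tau\in[0,\infty]$, with $\tau=\infty$ if $\ep_k=0$. Suppose that $s_k^2e_k(y_k+s_k\cdot)$ is locally bounded on $\C\setminus S$, where $S$ is finite. Then, along a subsequence, $u_k(y_k+s_k\cdot)\to v$ in $C^1_{loc}(\C\setminus S)$, and the rescaled potential $s_k^2\kappa F(u_k)$ tends to $0$ locally uniformly. The map $v$ extends smoothly to $S^2$.

If $\tau=\infty$, then $v$ is a critical point of $\fL_0$. If $\tau<\infty$, then $\Delta v=H(v)(\p_1v,\p_2v)$ and $\tau F(v)=0$. If $v$ is non-constant, then $\int|\nabla v|^2\ge c_0(\cN,\alpha)>0$.
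\end{Lm}

\pf{Lemma \ref{lmcomp}} The $C^1_{loc}$ compactness follows from Lemma \ref{lmloc}. Suppose $\tau=\infty$. By the same lemma $s_k^2\kappa\,\sd(u_k)$ is locally bounded. So the potential and the tangential part of $s_k^2\kappa\nabla F(u_k)$, which are both $O(s_k^2\kappa\,\sd^2)$, tend to zero. Thus $v$ takes values in $\cN$ and $\ell_v$ is normal.

If $\tau<\infty$, pass to the limit in \eqref{EL} and \eqref{poh}. Since the energy is finite, the right side of \eqref{poh} for $v$ tends to zero along a sequence of radii tending to infinity. Hence $\tau F(v)=0$, and so $\tau\nabla F(v)=0$.

Points have zero capacity, so in both cases $v$ is a weak solution on $S^2$, and is smooth. The energy gap follows from $\|\nabla v\|_{L^4}\le C\|\Delta v\|_{L^{4/3}}\le C\|\nabla v\|_{L^2}\|\nabla v\|_{L^4}$ on $S^2$. \qed

\medskip
The argument for $\tau=\infty$ also applies on $\Sigma$ without rescaling. If $\alpha=0$ and $\tau<\infty$, then $v$ is harmonic on $S^2$ with values in $\R^m$, hence constant.

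\begin{Df}\label{dfbt}
We say that $u_k$ \emph{bubble tree converges} to $(v^0,\dots,v^Q)$ if there are convergent sequences $x_j=x_k^j\in\Sigma$ and scales $\delta_j=\delta_k^j\to0$, $1\le j\le Q$, such that the limits $\tau_j$ exist and:
\begin{enumerate}
\item[(B1)] $(\delta_i+\delta_j+\dist(x_i,x_j))^2/(\delta_i\delta_j)\to\infty$ for $i\ne j$;
\item[(B2)] $u_k\to v^0$ and $u_k(x_j+\delta_j\cdot)\to v^j$ in $C^1_{loc}$ away from finite sets, and $v^1,\dots,v^Q$ are non-constant;
\item[(B3)] $\rho^2e_k\le C$ on $\Sigma$, and $(\rho^2e_k)(y_k)\to0$ whenever $\om(y_k)\to0$.
\end{enumerate}
Charts are normalized so that $\lambda=0$ at the points of $S_0:=\{\lim x_j:1\le j\le Q\}$.
\end{Df}

Let $S_j\subset\C$ consist of the finite limits of $(x_i-x_j)/\delta_j$ with $\delta_i\ll\delta_j$. By (B1),
\begin{equation}\label{rholim}
\delta_j^{-1}\rho(x_j+\delta_jz)\to\min\{1+|z|,\dist(z,S_j)\}.
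\end{equation}
By (B3) and Lemma \ref{lmcomp}, the convergence in (B2) therefore holds away from $S_j$.

\begin{Prop}\label{prbt}
A subsequence of $u_k$ bubble tree converges.
\end{Prop}

\pf{Proposition \ref{prbt}} Start with any family of bubbles satisfying (B1), for instance the empty one, and suppose that (B3) fails. There are two cases.
\begin{itemize}
\item If $\max\rho^2e\to\infty$, let $y$ be a maximum point and put $\delta=e(y)^{-1/2}\ll\rho(y)$.
\item Otherwise there are points $y$ with $\om(y)\to0$ and $(\rho^2e)(y)\ge c$. Put $\delta=\rho(y)=\om_0(y)$.
\end{itemize}
In both cases $\delta\to0$ and $\delta^2e(y)\ge c$. Also $\delta^2e(y+\delta\,\cdot)$ is locally bounded outside a finite set which does not contain $0$. Lemma \ref{lmcomp} gives a non-constant limit. Since $\rho_i(y)^2/(\delta_i\delta)\to\infty$ for all $i$, we may add $(y,\delta)$ to the family and keep (B1).

For $i\neq j$ we have $\om_i\om_j\le4\delta_i\delta_j/(\rho_i+\rho_j)^2\to0$. So for fixed $\eta>0$ the sets $\{\om_j\ge\eta\}$ are eventually disjoint. By \eqref{rholim}, each carries energy at least $c_0/4$ when $\eta$ is small. The process therefore stops, and then (B3) holds. The convergence to $v^0$ follows from (B3). \qed

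\medskip
The proof also shows that (B1), (B2) and the energy identity imply (B3), since no further bubble can then be added. Thus our results apply to bubble tree convergence in its customary sense.

From now on we measure lengths in a fixed metric conformal to $h$ which equals $|dz|^2$ near $S_0$. This changes the weights only by bounded factors. We number the bubbles so that $1=\delta_0\ge\delta_1\ge\dots\ge\delta_Q$.

\subsection{The second variation}
Put
\[
\mathfrak b_uw=DH(u)[w](\p_1u,\p_2u)+H(u)(\p_1w,\p_2u)+H(u)(\p_1u,\p_2w).
\]
The Jacobi operator is $\cL w=-\Delta w+\mathfrak b_uw+\kappa D^2F(u)w$. The second variation is $\int q(w,w)$, where
\[
q(w,\phi)=\nabla w\cdot\nabla\phi+\tfrac12(\mathfrak b_uw\cdot\phi+\mathfrak b_u\phi\cdot w)+\kappa D^2F(u)(w,\phi).
\]
For $\fL_0$ the last term is replaced by $-\ell_u\cdot\mathbb A_u(w,\phi)$, and $\cL$ is the corresponding operator on tangent fields. Here $\mathbb A$ is the second fundamental form, normalized so that $\gamma''=\mathbb A(\gamma',\gamma')$ along geodesics.

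Since $d\alpha$ is closed,
\[
\mathfrak b_uw\cdot\phi-\mathfrak b_u\phi\cdot w=\p_2[d\alpha_u(w,\phi,\p_1u)]-\p_1[d\alpha_u(w,\phi,\p_2u)].
\]
Hence, on any disc $D$,
\begin{equation}\label{green}
\Big|\int_Dq(\psi,\phi)-\int_D\cL\psi\cdot\phi\Big|\le C\int_{\p D}\big(|\nabla\psi|+|\nabla u||\psi|\big)|\phi| .
\end{equation}

For $|y|\le R_0$ set $\mathfrak p_y(w)=D^2F(y)(w,w)+C_0\sd(y)|w|^2$, with $C_0$ large. Near $\cN$, let $w^\perp$ be the normal part of $w$ at $\pi(y)$. Taylor expansion at $\pi(y)$ gives
\[
\mathfrak p_y(w)\ge c|w^\perp|^2+\sd|w|^2,\qquad |\nabla F(y)\cdot w|\le C\sd|w^\perp|+C\sd^2|w| .
\]
Away from $\cN$ we have $\mathfrak p_y(w)\ge c|w|^2$. Thus $\mathfrak p\ge0$ and, with $V=e+\kappa\,\sd(u)$,
\begin{equation}\label{coer}
|\nabla F(y)\cdot w|^2\le CF(y)\,\mathfrak p_y(w),\qquad
q(w,w)\ge\tfrac12|\nabla w|^2+\kappa\,\mathfrak p_u(w)-CV|w|^2 .
\end{equation}

Let $\cQ^j$ be the second variation at $v^j$. It is defined on the \emph{admissible} fields. These are the $W^{1,2}$ fields on $\Sigma$ or $S^2$ which are tangent to $\cN$ if $\tau_j=\infty$, and satisfy $\int_\C|w^\perp|^2<\infty$ if $0<\tau_j<\infty$. There is no condition if $\tau_j=0$. In each case $\cQ^j$ is closed and bounded below, and its domain embeds compactly in $L^2$. So $\Ind^*(v^j)$ is finite, and is the largest dimension of a space on which $\cQ^j\le0$.

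\section{Point-wise estimates of the energy density}

We first describe the limits that arise far from every component of the tree. Suppose that $\om(y_k)\to0$ and $e_k(y_k)>0$. Put
\[
s_k=\rho(y_k),\qquad\mu_k=s_ke_k(y_k)^{1/2},\qquad \tilde e_k=\frac{e_k(y_k+s_k\,\cdot)}{e_k(y_k)} .
\]
Then $s_k\to0$, and $\mu_k\to0$ by (B3). Let $J$ be the non-empty set of $l\ge1$ for which $\rho_l(y_k)/s_k$ is bounded. For $l\in J$ we have $\delta_l\ll s_k$, because $\om_l(y_k)\to0$. Set $z_l=\lim(x_l-y_k)/s_k$ and $S=\{z_l:l\in J\}$. Then
\[
s_k^{-1}\rho(y_k+s_kz)\to\varrho(z):=\dist(z,S),\qquad\varrho(0)=1 .
\]

\begin{Lm}\label{lmtan}
Suppose that $\tilde e_k$ is locally bounded on $\C\setminus S$. Then, along a subsequence, $\tilde e_k\to\frac12|\nabla U|^2+G$ locally uniformly on $\C\setminus S$, where
\[
\Delta U=AU,\qquad G=c+\tfrac12AU\cdot U
\]
for a constant $c\ge0$ and a constant symmetric matrix $A\ge0$. For every disc $D$ of radius $r$ with $\p D\cap S=\emptyset$,
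\begin{equation}\label{pohlim}
2\int_{D\setminus S}G+r\int_{\p D}|\p_\nu U|^2\le r\int_{\p D}\big(|\p_{\mathbf t}U|^2+2G\big).
\end{equation}
\end{Lm}

\pf{Lemma \ref{lmtan}} Let $s_k^2\kappa(y_k)\to\tau$ and put $U_k=(u_k(y_k+s_k\cdot)-p_k)/\mu_k$, with $p_k$ chosen as follows.

If $\tau\in\{0,\infty\}$ or $\ep_k=0$, take $p_k=u_k(y_k)$. In Lemma \ref{lmloc} we then have $\vartheta\to0$. So $\Delta U_k\to0$, and the local oscillation of $s_k^2\kappa F(u_k)/\mu_k^2$ tends to zero. As $\C\setminus S$ is connected, the claim holds with $A=0$.

If $0<\tau<\infty$, then $\sd(u_k(y_k))\le C\mu_k$. Take $p_k=\pi(u_k(y_k))\to p_\infty$. Expanding $F$ at $p_k$ gives the claim with $A=\tau D^2F(p_\infty)$ and $c=0$.

In all cases $U_k\to U$ in $C^1_{loc}$. Inequality \eqref{pohlim} follows from \eqref{poh} and Fatou's lemma. \qed

\medskip
\pf{Theorem \ref{thpoint}} In view of Proposition \ref{prbt}, only the estimate remains. Suppose that the maximum of $\rho^2e_k\om^{-\beta}$, attained at $y_k$, tends to infinity. Then $\om(y_k)\to0$ by (B3). Each $\rho_l$ is $1$-Lipschitz, so
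\begin{equation}\label{lip}
\frac{\rho_l(y)}{\rho_l(x)}\le1+\frac{\dist(x,y)}{\rho(x)},\qquad
\frac{\om(x)}{\om(y)}\le\frac{\rho(x)}{\rho(y)}\Big(1+\frac{\dist(x,y)}{\rho(x)}\Big)^2 .
\end{equation}
Hence Lemma \ref{lmtan} applies. Since $|z|\le\varrho(z)+C$, the limit satisfies
\[
\tfrac12|\nabla U|^2+G\le C\big(\varrho^{\beta-2}+\varrho^{-\beta-2}\big),
\]
and the left side equals $1$ at the origin.

Near $z_l\in S$ this gives $|U|\le C|z-z_l|^{-\beta/2}$. Since $\beta<2$, we have $AU\in L^p$ near $z_l$ for some $p>2$. So $U$ is the sum of a $C^1$ function and a function which is harmonic on a punctured disc and is $o(|z-z_l|^{-1})$. Thus $U-c_l\log|z-z_l|$ is $C^1$ near $z_l$ for some $c_l\in\R^m$. Applying \eqref{pohlim} on $B_r(z_l)$ and letting $r\to0$ yields $2\pi|c_l|^2\le0$.

Therefore $\Delta U=AU$ on all of $\C$. The function $|\nabla U|^2$ is subharmonic and tends to zero at infinity, so it vanishes. Then $G$ is constant and tends to zero at infinity, so it vanishes too. This contradicts the value at the origin. \qed

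\section{Refined analysis in the neck regions}\label{secneck}

\subsection{A weighted maximum principle}
The next lemma prevents the energy density from decaying faster than a power of the radius. Let $\Pi=\prod_{l=1}^Q\rho_l$. Fix an \emph{irrational} number $a>1$ so large that no bubble satisfies $|\nabla v^j(z)|=O(|z|^{-a})$ as $z\to\infty$. This is possible by \cite{HW}.

\begin{Lm}\label{lmmax}
There is $C$ with the following property for $k$ large. If $D=B_r(x_j)$ with $r\ge\delta_j$, and $y$ maximizes $\Pi^{2a}e$ on $\overline D$, then $\dist(y,\p D)\le C\rho(y)$.
\end{Lm}

\pf{Lemma \ref{lmmax}} Otherwise there are discs $D_k$ and maximum points $y_k$ with $\dist(y_k,\p D_k)\gg\rho(y_k)$. In particular $\rho(y_k)\to0$. Also $e_k(y_k)>0$, since $\nabla v^j$ has isolated zeros.

\step{Case 1: $\om(y_k)\ge c$.} Then $\rho(y_k)\simeq\rho_i(y_k)\simeq\delta_i$ for some $i\ge1$, and $\delta_i^2e_k(y_k)\le C$. Fix $z$ with $|z|$ large and put $x=x_i+\delta_iz$, which lies in $D_k$ for $k$ large. By \eqref{rholim} and \eqref{lip}, $\rho_l(y_k)/\rho_l(x)\le C$ for all $l$, and $\rho_i(y_k)/\rho_i(x)\le C/|z|$. The constants do not depend on $z$. Maximality gives $|\nabla v^i(z)|\le C|z|^{-a}$, contrary to the choice of $a$.

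\step{Case 2: $\om(y_k)\to0$.} By maximality Lemma \ref{lmtan} applies, and
\[
\tfrac12|\nabla U|^2+G\le C\prod_{l\in J}|z-z_l|^{-2a}.
\]
Since $a>1$, inequality \eqref{pohlim} on large discs gives $G=0$. Then $AU=0$, so some component of $\p_zU$ is a non-zero rational function. It vanishes at infinity to order at least $a|J|$. Since $a$ is irrational, the total order of its poles is strictly less than $a|J|$. This is impossible. \qed

\subsection{The radius of influence}
For $j\ge1$ define
\[
R_j=\min_{0\le i<j}\rho_i(x_j)\sqrt{\delta_j/\delta_i},\qquad L_j=\log(R_j/\delta_j).
\]
Then $R_j\le\sqrt{\delta_j}\to0$, and $L_j\to\infty$ by (B1). For $i<j$ we have $R_j\le\rho_i(x_j)$, and therefore
\begin{equation}\label{infl}
\rho_i\ge\tfrac12\rho_i(x_j)\ge|z-x_j|,\qquad\om_i\le4\om_j\qquad\text{on }B_{R_j/2}(x_j).
\end{equation}
Call $s\in(0,1)$ \emph{regular} for $j$ if it differs from the finitely many limits
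\[
\lim L_j^{-1}\log(\rho_j(x_i)/\delta_j)\quad(i>j),\qquad\lim L_j^{-1}\log(\ep/\delta_j).
\]
Let $|z-x_j|=\delta_je^{sL_j}$ with $s$ regular. For $i>j$, either $\rho_j(x_i)\ll|z-x_j|$ or $\rho_j(x_i)\gg|z-x_j|$, so $\rho_i(z)\ge|z-x_j|/2$. Together with \eqref{infl} and $\delta_i\le\delta_j$ this gives, locally uniformly in regular $s$,
\begin{equation}\label{reg}
\rho_l(z)\simeq\rho_l(x_j)+|z-x_j|\ \text{ for all }l,\qquad\rho(z)\simeq|z-x_j|,\qquad\om(z)\simeq\om_j(z)\simeq e^{-sL_j}.
\end{equation}

\subsection{Approximate Jacobi fields}
Given a radius $r_j$, we write
\[
D_j=B_{r_j}(x_j),\qquad\Gamma_j=\p D_j,\qquad[\psi]_j^2=\fint_{\Gamma_j}|\psi|^2,\qquad P_j=\int_{2D_j}\kappa F(u).
\]
For a vector field $X$ on $\overline D_j$ we set $\langle X\rangle_j=\sup_{D_j}\big(r_j^{-1}|X|+|\nabla X|+r_j|\nabla^2X|\big)$.

\begin{Prop}\label{prcut}
There is $\sigma>0$ such that for each $j\ge1$ one can find a regular $s_j$, radii $r_j\in[\delta_je^{s_jL_j},2\delta_je^{s_jL_j}]$, and $d_j$-dimensional spaces $Z_j$ of smooth variations on $\overline D_j$ with the following properties. First, $[\cdot]_j$ is a norm on $Z_j$, and
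\begin{equation}\label{cut0}
r_j\int_{\Gamma_j}\kappa F(u)\le CP_j,\qquad r_j\sup_{\Gamma_j}|\nabla u|\le Ce^{-\sigma L_j}.
\end{equation}
Second, for each $\psi\in Z_j$ there is a vector field $X$ on $\overline D_j$ such that
\begin{gather}
\cL\psi=-\dv(\kappa X)\nabla F(u),\qquad\nabla F(u)\cdot\psi=X\cdot\nabla(F\circ u),\label{cut1}\\
[r_j\nabla\psi]_j+\langle X\rangle_jP_j^{1/2}\le Ce^{-\sigma L_j}[\psi]_j .\label{cut2}
\end{gather}
\end{Prop}

\pf{Proposition \ref{prcut}} Fix $j$, take $x_j=0$, and write $\delta=\delta_j$, $L=L_j$. The second bound in \eqref{cut0} follows from Theorem \ref{thpoint} with $\beta=1$ and from \eqref{reg}, provided $\sigma\le s_j/2$.

\step{Step 1: the case $d_j>2$.} Take any regular $s_j$, and choose $r_j$ by Fubini's theorem so that \eqref{cut0} holds. Choose a ray from $0$ whose angle with each of the finitely many non-zero $x_i$, $i>j$, in the chart is bounded below. On the part of the ray where $\delta\le|z|\le r_j$ we have $\rho\simeq|z|$ and, using \eqref{infl}, $\om\le C\delta/|z|$. So $|\nabla u|\le C\delta^{1/2}|z|^{-3/2}$ there. Integrate from $R\delta$ to $r_j$, and let $k\to\infty$ and then $R\to\infty$. With \eqref{cut0}, this shows that $u_k\to v^j(\infty)$ uniformly on $\Gamma_j$.

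Let $\mathfrak k_j\subset\mathfrak k$ be a $d_j$-dimensional subspace on which evaluation at $v^j(\infty)$ is injective. Put $Z_j=\{Y(u):Y\in\mathfrak k_j\}$. For $\psi=Y(u)$ we have $[\psi]_j\simeq|Y|$ and $|\nabla\psi|\le C|Y||\nabla u|$. The flow of $Y$ preserves $F$ and maps solutions to solutions. Hence \eqref{cut1} and \eqref{cut2} hold with $X=0$.

In the remaining steps $d_j=2$.

\step{Step 2: choice of the scale.} For $\delta\le r<R_j$ define
\[
M(r)=r\,\max_{\overline B_r}\big(\Pi^ae^{1/2}\big)\,\prod_{l=1}^Q(\rho_l(0)+r)^{-a}.
\]
The function $r^{aQ}M(r)$ is non-decreasing. Evaluating at $\delta z$, where $z\in B_1\setminus S_j$ and $\nabla v^j(z)\ne0$, shows that $M(\delta)\ge c>0$. By Lemma \ref{lmmax}, a maximum point $y$ satisfies $r-|y|\le C(\delta+|y|)$. So for $r=\delta e^{sL}$, locally uniformly in regular $s$, \eqref{reg} gives
\begin{equation}\label{Mcomp}
c\,r\sup_{|z|=r}e^{1/2}\le M(r)\le Cr\sup_{r/C\le|z|\le r}e^{1/2}\le Ce^{-sL/2}.
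\end{equation}
The last inequality is Theorem \ref{thpoint} with $\beta=1$.

Put $g_k(s)=L^{-1}\log M(\delta e^{sL})$. The functions $g_k(s)+aQs$ are non-decreasing and locally uniformly bounded on $[0,1)$. By Helly's theorem we may assume $g_k\to g$ point-wise. Then $g(0)\ge0$, and $g(s)\le-s/2$ for regular $s$. As $g(s)+aQs$ is non-decreasing, $\int_0^sg'\le g(s)-g(0)<0$ for such $s$. Hence there is a regular $s_j$ at which $g$ is differentiable and
\[
p:=-g'(s_j)>0 .
\]

\step{Step 3: one Laurent mode dominates.} Let $p_-$ be the largest integer less than $p$, and $p_+$ the smallest integer greater than $p$. Put
\[
\gamma=\min(p-p_-,p_+-p)\le\min(p,1),\quad r=\delta e^{s_jL},\quad M_0=e^{g(s_j)L},\quad T=\sigma_0L .
\]
For every sufficiently small $\sigma_0>0$ and $k$ large,
\begin{equation}\label{window}
e^{-\gamma T/8}\le e^{pt}M(re^t)/M_0\le e^{\gamma T/8}\qquad\text{for }|t|\le2T .
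\end{equation}
Indeed, by differentiability $g$ is within $\gamma\sigma_0/16$ of its tangent line on $|s-s_j|\le2\sigma_0$. Convergence on a fine finite partition, together with the monotonicity of $g_k(s)+aQs$, then gives \eqref{window}.

Write $z=re^\zeta$ with $\zeta=t+i\theta$, and set $\phi=M_0^{-1}z\,\p_zu$. Apply Lemma \ref{lmloc} to the discs $B_{|z|/4}(z)$ with $|t|\le T$. By \eqref{Mcomp}, \eqref{window} and the regularity of $s_j$, we can take
\[
\mu\le CM_0e^{(p+1)T},\qquad\mu+\vartheta\le e^{-cL},
\]
with $c>0$ independent of small $\sigma_0$. After decreasing $\sigma_0$ we get
\begin{equation}\label{dbar}
\mu(\mu+\vartheta)\le M_0e^{-(p+2)T},\qquad\text{and so}\qquad|\p_{\bar\zeta}\phi|\le Ce^{-(p+2)T}\quad\text{for }|t|\le T.
\end{equation}

Expand $\phi=\sum_{l\in\mathbb Z}\phi_l(t)e^{-il\theta}$. The Fourier coefficients of $2\p_{\bar\zeta}\phi$ are $\phi_l'+l\phi_l$. Integrate the modes $l\ge p_+$ forward from $t=-T$, where $|\phi|\le Ce^{(p+\gamma/8)T}$. Integrate the modes $l\le p_-$ backward from $t=T$, where $|\phi|\le Ce^{-(p-\gamma/8)T}$. For bounded $t$, the two resulting sums have $L^2(S^1)$ norms at most
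\[
Ce^{-(p_+-p-\gamma/8)T}+Ce^{-T}\qquad\text{and}\qquad Ce^{-(p-p_--\gamma/8)T}+Ce^{-T}.
\]
The only remaining mode is $l=p$, if $p$ is an integer. Put $c_k=\phi_p(0)\in\C^m$ in that case, and $c_k=0$ otherwise. Interior estimates for $\p_{\bar\zeta}$ give, for every fixed $t_0$,
\begin{equation}\label{mode}
\|\phi-c_ke^{-p\zeta}\|_{W^{1,4}(\{|t|\le t_0\})}\le Ce^{-7\gamma T/8}.
\end{equation}
This norm controls the $L^\infty$ norm.

Next we bound the potential. Inequality \eqref{poh} on $B_{re^T}$, with \eqref{Mcomp}, \eqref{window} and $p\ge\gamma$, gives the first estimate below. The second follows from the first, the oscillation bound in \eqref{loc}, and \eqref{dbar}:
\begin{equation}\label{pot}
\int_{B_{re^T}}\kappa F(u)\le CM_0^2e^{-7\gamma T/4},\qquad\sup_{|t|\le t_0}r^2\kappa F(u)\le CM_0^2e^{-7\gamma T/4}.
\end{equation}
Inserting \eqref{mode} and \eqref{pot} in the middle inequality of \eqref{Mcomp}, we find
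\[
e^{-\gamma T/8}\le M(r)/M_0\le C|c_k|+Ce^{-7\gamma T/8}.
\]
So $c_k\ne0$. Consequently $p$ is a positive integer, $\gamma=1$, and $|c_k|\ge ce^{-T/8}$.

\step{Step 4: the space $Z_j$.} Apply \eqref{pohC} on $B_r$ with $\xi=z(z/r)^{2p}$. By \eqref{mode}, the left side is
\[
M_0^2\int_{\{t=0\}}e^{2p\zeta}\phi\cdot\phi\,d\theta=M_0^2\big(2\pi\,c_k\cdot c_k+o(|c_k|^2)\big).
\]
By \eqref{pot}, the right side is $o(M_0^2|c_k|^2)$. Thus $\hat c=c_k/|c_k|$ satisfies $\hat c\cdot\hat c\to0$, and
\begin{equation}\label{iso}
|2\re(b\hat c)|^2=2|b|^2+2\re(b^2\hat c\cdot\hat c)\ge|b|^2\qquad\text{for all }b\in\C .
\end{equation}
For $b\in\C$ define
\[
\xi_b=\frac{b\,z^{p+1}}{r^pM_0|c_k|},\qquad X_b=\xi_b\p_z+\bar\xi_b\p_{\bar z},\qquad\psi_b=du(X_b)=2\re\Big(\frac{b\,e^{p\zeta}\phi}{|c_k|}\Big),
\]
and let $Z_j=\{\psi_b:b\in\C\}$.

The local flow $\Psi_s$ of $X_b$ is holomorphic. So $u\circ\Psi_s$ solves the Euler--Lagrange equation with $\kappa$ replaced by $|\Psi_s'|^2\kappa\circ\Psi_s$. Differentiating at $s=0$ gives the first identity in \eqref{cut1}. The second is the chain rule.

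By \eqref{mode}, $\psi_b-2\re(b\hat c)$ is $O(|b|e^{-3T/4})$ in $W^{1,4}(\{|t|\le1\})$. By Fubini's theorem, applied to $|\nabla\psi_1|^2$, $|\nabla\psi_i|^2$ and $\kappa F(u)$, there is $r_j\in[r,2r]$ such that \eqref{cut0} holds and $[r_j\nabla\psi_b]_j\le C|b|e^{-3T/4}$ for all $b$. By \eqref{iso}, $[\psi_b]_j\simeq|b|$. Finally $\langle X_b\rangle_j\le C|b|/(M_0|c_k|)$, so \eqref{pot} gives $\langle X_b\rangle_jP_j^{1/2}\le C|b|e^{-3T/4}$. This proves \eqref{cut2} for $\sigma\le3\sigma_0/4$. \qed

\section{Main theorem}

We fix the discs $D_j$ of Proposition \ref{prcut} and put $D_0=\Sigma$. If $i>j\ge1$, then $r_i\ll R_i\le\rho_j(x_i)$. By regularity of $s_j$, either $\rho_j(x_i)\ll r_j$ or $\rho_j(x_i)\gg r_j$. Hence
\begin{equation}\label{nest}
2D_i\subset\tfrac12D_j\qquad\text{or}\qquad2D_i\cap2D_j=\emptyset .
\end{equation}
So the collars $2D_j\setminus\frac12D_j$ are disjoint, and the circles $\Gamma_j$ cut $\Sigma$ into the pieces
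\[
U_j=D_j\setminus\bigcup_{i>j}\overline D_i,\qquad0\le j\le Q .
\]

\begin{Lm}\label{lmcell}
There is $\beta_0\in(0,1)$ such that $\om\le C\om_j^{\beta_0}$ on $\overline U_j$ for all $j$.
\end{Lm}

\pf{Lemma \ref{lmcell}} For $i<j$ we have $\om_i\le4\om_j$ by \eqref{infl}. Let $i>j$, and let $i'<i$ attain the minimum defining $R_i$. Since $\rho_{i'}\le\rho_{i'}(x_i)+\rho_i$,
\[
\sqrt{\om_i/\om_{i'}}=\sqrt{\delta_i/\delta_{i'}}\;\rho_{i'}/\rho_i\le R_i/\delta_i+1\le2e^{L_i}.
\]
Outside $D_i$ we also have $\om_i\le\delta_i/\rho_i\le e^{-s_iL_i}$. Therefore $\om_i^{1+2/s_i}\le4\om_{i'}$ on $\overline U_j$. Iterate until the index is at most $j$. \qed

\medskip
\pf{Theorem \ref{thmain}} There are five steps.

\step{Step 1: the cut surface.} Let $\widehat\Sigma$ be the disjoint union of $\Sigma$ and $Q$ round spheres. Place $U_0$ in $\Sigma$, and place $U_j$ in the $j$-th sphere by $z\mapsto(z-x_j)/\delta_j$. The union $\widehat\Sigma_k$ of the pieces is $\widehat\Sigma$ with $2Q$ discs removed. These discs shrink to points, since $r_j\gg\delta_j$ and $r_i\ll\rho_j(x_i)$ for $i>j$. Let $\widehat S\subset\widehat\Sigma$ be the finite set consisting of these points and of the sets $S_j$.

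On $U_j$, lengths in $\widehat\Sigma$ are obtained from lengths in $\Sigma$ by a factor $\simeq\delta_j/\rho_j^2=\om_j/\rho$. We transport $\kappa$, $V$ and $q$ as densities, so that their integrals are unchanged, and write $\hat\kappa$ and $\widehat V$. We claim that
\begin{equation}\label{Lp}
\|\widehat V\|_{L^p(\widehat\Sigma_k)}\le C\qquad\text{for some }p>1 .
\end{equation}
By Theorem \ref{thpoint} with $\beta=1$ and Lemma \ref{lmloc}, $\rho^2V\le C\om^{1/2}$. Lemma \ref{lmcell} then gives $\widehat V\le C\om_j^{\beta_0/2-2}$ on $U_j$. So it suffices to show that $C\om_j$ bounds the distance in $\widehat\Sigma$ to a set of at most $Q+1$ points.

For $j=0$ this is clear, as $\om_0=\rho$. Let $j\ge1$. Where $\rho\ge\rho_j/2$, we have $\om_j\simeq\delta_j/\rho_j$, which is comparable to the spherical distance to $\infty$. Where $\rho=\rho_l<\rho_j/2$, the segment joining the point to $x_l$ has spherical length at most $C\rho\,\delta_j/\rho_j^2=C\om_j$. This proves \eqref{Lp}.

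Let $w\in W^{1,2}(\widehat\Sigma_k)$. Thus $w$ is a variation of $u_k$ which may jump across each $\Gamma_j$. We denote its inner and outer traces by $w^-$ and $w^+$. Extend $w$ harmonically into the removed discs. Each of them is surrounded by a half-collar of fixed modulus, so
\begin{equation}\label{ext}
\int_{\widehat\Sigma}|\nabla w|^2\le C\int_{\widehat\Sigma_k}|\nabla w|^2 .
\end{equation}
Define
\[
\widehat\cQ_k(w)=\int_{\widehat\Sigma_k}q(w,w),\qquad\|w\|_k^2=\|w\|_{W^{1,2}(\widehat\Sigma)}^2+\int_{\widehat\Sigma_k}\hat\kappa\,\mathfrak p_u(w).
\]

We also need a trace estimate. Let $\mathcal A\subset U_i$ be one of the two half-collars of $\Gamma_j$. Then $i\le j$, and the conformal factor is comparable to a constant on $\mathcal A$. By Lemma \ref{lmcell} and \eqref{reg}, the area of $\mathcal A$ in $\widehat\Sigma$ satisfies $|\mathcal A|\simeq\om_i^2\ge ce^{-2L_j/\beta_0}$. The scale-invariant trace inequality and the Sobolev embedding into $L^N(\widehat\Sigma)$, $N>2$, give
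\[
[w^\pm]_j^2\le C\int_{\mathcal A}|\nabla w|^2+C\fint_{\mathcal A}|w|^2\le C_N|\mathcal A|^{-2/N}\|w\|_k^2 .
\]
Choosing $N$ large, we obtain
\begin{equation}\label{trace}
[w^+]_j+[w^-]_j\le Ce^{\sigma L_j/4}\|w\|_k .
\end{equation}

\step{Step 2: passing to the limit in the second variation.} Let $\cQ_\infty=\bigoplus_j\cQ^j$. We claim that if $\|w_k\|_k\le C$ and $w_k\rightharpoonup w$ in $W^{1,2}(\widehat\Sigma)$, then $w$ is admissible and
\begin{equation}\label{lsc}
\cQ_\infty(w)\le\liminf\widehat\cQ_k(w_k).
\end{equation}
Let $K$ be the complement of a small neighbourhood of $\widehat S$. By \eqref{coer}, \eqref{Lp} and the Sobolev embedding,
\[
\int_{\widehat\Sigma_k\setminus K}q(w_k,w_k)\ge-C|\widehat\Sigma\setminus K|^c
\]
for some $c>0$. On $K$ the maps converge in $C^1$, and $w_k\to w$ in $L^2$. So the Dirichlet term is lower semi-continuous, and the term containing $\mathfrak b_u$ converges.

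It remains to treat the last term of $q$ on the $j$-th component. If $\tau_j<\infty$ or $\ep_k=0$, its coefficients converge uniformly on $K$. For $0<\tau_j<\infty$, admissibility follows from the bound on $\int\hat\kappa\,\mathfrak p_u(w_k)$. For $\ep_k=0$, tangency passes to the limit.

Now let $\tau_j=\infty$ and $\ep_k>0$. Then $\hat\kappa\to\infty$ on $K$, and the bound on $\int\hat\kappa\,\mathfrak p_u(w_k)$ forces $w^\perp=0$. By Lemma \ref{lmloc}, $\mathbf n_k=\hat\kappa(u_k-\pi(u_k))$ is bounded on $K$. Let $\mathbf n$ be its weak-$*$ limit. Equation \eqref{EL} gives $D^2F(v^j)\mathbf n=\ell_{v^j}$. Moreover, uniformly on $K$,
\begin{equation}\label{taylor}
\hat\kappa D^2F(u_k)=\hat\kappa D^2F(\pi(u_k))+D^3F(\pi(u_k))(\mathbf n_k,\cdot,\cdot)+o(1).
\end{equation}
The first term on the right is non-negative. The second contributes $\int_KD^3F(v^j)(\mathbf n,w,w)$ in the limit. Differentiating $\nabla F=0$ twice along a geodesic of $\cN$ shows that, for tangent $w$,
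\[
D^3F(v^j)(\mathbf n,w,w)=-D^2F(v^j)(\mathbf n,\mathbb A(w,w))=-\ell_{v^j}\cdot\mathbb A(w,w).
\]
This is the last term of $\cQ^j$. Letting $K$ exhaust $\widehat\Sigma\setminus\widehat S$ proves \eqref{lsc}.

\step{Step 3: the lower bound.} Smooth admissible fields vanishing near $\widehat S$ are dense in the domain of $\cQ_\infty$, by truncation, logarithmic cut-off and smoothing. Choose a space of such fields, of dimension $\sum_j\Ind(v^j)$, on which $\cQ_\infty$ is negative definite. Transplant it to $\Sigma$, projecting onto $T_{\pi(u_k)}\cN$ on the components with $\tau_j=\infty$. The projected fields converge strongly in $W^{1,2}$, and the first term on the right of \eqref{taylor} vanishes on them. By the computation of Step 2, the second variations converge to $\cQ_\infty$ on this space. Hence $\Ind(u_k)\ge\sum_j\Ind(v^j)$.

\step{Step 4: counting on the cut surface.} We claim the following. If $W_k\subset W^{1,2}(\widehat\Sigma_k)$ are subspaces with
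\begin{equation}\label{almost}
\widehat\cQ_k(w)\le o(1)\|w\|_k^2\qquad\text{uniformly for }w\in W_k,
\end{equation}
then $\dim W_k\le I:=\sum_j\Ind^*(v^j)$ for $k$ large.

By \eqref{coer}, \eqref{Lp}, \eqref{ext} and \eqref{almost}, we have $\|w\|_k\le C\|w\|_{L^{2p/(p-1)}(\widehat\Sigma)}$ on $W_k$. By interpolation, $\|w\|_k\le C\|w\|_{L^2(\widehat\Sigma)}$ on $W_k$. If the claim fails, choose $I+1$ elements of $W_k$ which are orthonormal in $L^2(\widehat\Sigma)$. By Rellich's theorem their weak limits are orthonormal. By Step 2, applied to each linear combination, the limits span a space of admissible fields on which $\cQ_\infty\le0$. Such a space has dimension at most $I$, a contradiction.

\step{Step 5: enlarging the non-positive space.} Let $E_k$ be the sum of the eigenspaces of the Jacobi operator of $u_k$ with non-positive eigenvalues. Let $W_k$ consist of the fields
\[
w=w_0+\sum_{j=1}^Q\mathbf 1_{D_j}\psi_j,\qquad w_0\in E_k,\quad\psi_j\in Z_j .
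\]
On $\Gamma_j$ we have $w^--w^+=\psi_j$. Since $[\cdot]_j$ is a norm on $Z_j$, the sum is direct, and
\[
\dim W_k=\Ind^*(u_k)+\sum_{j=1}^Qd_j .
\]
By Step 4 it suffices to verify \eqref{almost}. Let $X_j$ be the vector field associated with $\psi_j$. By \eqref{trace} and \eqref{cut2},
\begin{equation}\label{small}
[\psi_j]_j\le Ce^{\sigma L_j/4}\|w\|_k,\qquad\langle X_j\rangle_jP_j^{1/2}\le o(1)\|w\|_k .
\end{equation}

Put $w_j=w_0+\sum_{1\le i\le j}\mathbf 1_{D_i}\psi_i$. By \eqref{nest}, $w_{j-1}$ is smooth near $\overline D_j$. Thus
\[
\widehat\cQ_k(w)=\widehat\cQ_k(w_0)+\sum_{j=1}^Q\int_{D_j}q(\psi_j,\phi_j),\qquad\phi_j=2w_{j-1}+\psi_j,
\]
and $\widehat\cQ_k(w_0)\le0$. We estimate each integral with \eqref{green}, using
\[
\phi_j=w^++w^-\ \text{ on }\Gamma_j,\qquad\phi_j=2w-\psi_j-2\sum_{i>j}\mathbf 1_{D_i}\psi_i\ \text{ in }D_j .
\]

By \eqref{cut0}, \eqref{cut2} and \eqref{trace}, the boundary term is at most
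\[
Ce^{-\sigma L_j}[\psi_j]_j\big([w^+]_j+[w^-]_j\big)\le Ce^{-\sigma L_j/2}\|w\|_k^2 .
\]
By \eqref{cut1}, \eqref{coer} and \eqref{small},
\[
\Big|\int_{D_j}\cL\psi_j\cdot w\Big|\le C\langle X_j\rangle_j\int_{D_j}\kappa\sqrt{F(u)\,\mathfrak p_u(w)}\le C\langle X_j\rangle_jP_j^{1/2}\|w\|_k\le o(1)\|w\|_k^2 .
\]
Finally let $i\ge j$ with $D_i\subset D_j$, so that $r_i\le r_j$ and $P_i\le P_j$. By \eqref{cut1},
\[
\int_{D_i}\cL\psi_j\cdot\psi_i=-\int_{D_i}\dv(\kappa X_j)\,X_i\cdot\nabla(F\circ u).
\]
Integrating by parts and using \eqref{cut0} and \eqref{small}, we bound its absolute value by
\[
C\langle X_j\rangle_j\langle X_i\rangle_i\Big(\int_{D_i}\kappa F(u)+r_i\int_{\Gamma_i}\kappa F(u)\Big)
\le C\langle X_j\rangle_jP_j^{1/2}\,\langle X_i\rangle_iP_i^{1/2}\le o(1)\|w\|_k^2 .
\]
This proves \eqref{almost}, and hence the upper bound in \eqref{new}. Subtracting the lower bound gives the estimate for the nullity. \qed

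\appendix
\section{Proof of optimality}

We recall a classical fact. At a rational map $u\colon S^2\to S^2$ of degree $D\ge0$, the second variation of the Dirichlet energy is a positive multiple of $\int|\bar\p w|^2$ on sections of $u^*TS^2=\mathcal O(2D)$. So the index is $0$ and the nullity is $4D+2$.

\medskip
\pf{Theorem \ref{thsharp}} Let $\Sigma=S^2$, $\delta_k\to0$ and
\[
\varphi_k(z)=z+\sum_{j=1}^Q\frac{\delta_k}{z-j}.
\]
These maps have degree $Q+1$. They bubble tree converge to $Q+1$ maps of degree one.

\step{i) for harmonic maps.} Let $\cN=S^2\times T^{n-2}$ with the metric $f(s)g_{S^2}+|ds|^2$, where $f>0$. If $\varphi$ is rational and $s$ is a critical point of $f$, then $(\varphi,s)$ is harmonic. Its second variation is the direct sum of $f(s)$ times that of $\varphi$ and of
\begin{equation}\label{warp}
\int|\nabla w'|^2+\tfrac12|\nabla\varphi|^2D^2f(s)(w',w'),\qquad w'\colon S^2\to\R^{n-2}.
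\end{equation}
Take $u_k=(\varphi_k,0)$. If $0$ is a non-degenerate minimum of $f$, then $\Ind^*(v^j)=6$ and
\[
\Ind^*(u_k)=4Q+6=6(Q+1)-2Q .
\]
If $f\equiv1$, then $\cN$ is homogeneous, $\Ind^*(v^j)=n+4$ and
\[
\Ind^*(u_k)=4Q+n+4=(n+4)(Q+1)-nQ .
\]

\step{i) for $\ep_k>0$.} On $\R^3$ let
\[
\alpha_0=-\tfrac23(y_1\,dy_2\wedge dy_3+y_2\,dy_3\wedge dy_1+y_3\,dy_1\wedge dy_2),
\]
so that $H(a,b)=-2a\times b$. Orient $S^2\subset\R^3$ by its outer normal. A rational map $\varphi$ then satisfies $\Delta\varphi=H(\p_1\varphi,\p_2\varphi)$ and $\varphi^*\alpha_0=-\frac13|\nabla\varphi|^2dvol$. Below, forms are cut off radially outside a large ball.

First let $\cN=S^n\subset\R^3\times\R^{n-2}$, with coordinates $(y,y')$. Take $F$ as in \eqref{GL}, and $\alpha=(1-|y'|^2)\alpha_0$. Every rational map into $S^2\times\{0\}$ is a critical point of $\fL_\ep$ for \emph{every} $\ep\ge0$, and has $\ell_\varphi=0$. Its second variation for $\fL_0$ is the direct sum of that of the Dirichlet energy into $S^2$ and of
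\[
\int|\nabla w'|^2+\tfrac23|\nabla\varphi|^2|w'|^2 .
\]
Take $u_k=(\varphi_k,0)$ and $\ep_k=\delta_k^2$. Then $\tau_j=\infty$ and $\Ind^*(v^j)=6$. Varying $\varphi_k$ among rational maps gives $\Null(u_k)\ge4Q+6$. So equality holds in \eqref{new}, with $d_j=2$.

Next let $\cN=S^2\times(S^1)^{n-2}\subset\R^3\times\R^{2n-4}$. Let $F$ be the sum of the Ginzburg--Landau potentials of the factors, and $\alpha=\alpha_0$. This problem is homogeneous. For $u_k=(\varphi_k,\mathrm{const})$ and $\ep_k=\delta_k^2$ we find in the same way $\Ind^*(v^j)=n+4$ and $\Null(u_k)\ge4Q+n+4$. So equality holds with $d_j=n$.

\step{ii)} Use the warped product with $n=3$ and $Q=1$. Choose $f$ smooth with non-degenerate local maxima $s_k\to0$, $s_k\neq0$. Then $f'(0)=f''(0)=0$. Let $u_k=(\varphi_k,s_k)$. Both limit maps have index $0$ and nullity $7$. At every point their Jacobi fields span the tangent space of $\cN$. So $\dim\mathcal J=14-3=11$.

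Take two logarithmic cut-off functions with disjoint supports, equal to $1$ on $\{|z-1|\ge\delta_k^{1/4}\}$ and on $\{|z-1|\le\delta_k^{3/4}\}$ respectively. On each of them, \eqref{warp} equals $(4\pi+o(1))f''(s_k)+O(1/|\log\delta_k|)$. This is negative if $\delta_k\to0$ fast enough. Hence $\Ind^*(u_k)\ge2+10>11$.

\step{iii)} Take $\cN=S^2$, $F$ as in \eqref{GL}, $\alpha=\alpha_0$, $u_k(z)=(z/\delta_k)^2$ and $\ep_k=\sqrt{\delta_k}$. Then $v^0$ is constant, $v^1(z)=z^2$ and $\tau_1=0$. Computed with respect to $\fL_0$, the right side of \eqref{old} is $2+10=12$.

For a scalar function $\chi$, the unconstrained second variation is
\[
\cQ^1(\chi v^1)=\int|\nabla\chi|^2-|\nabla v^1|^2\chi^2 .
\]
The real and imaginary parts of $z(1+|z|^4)^{-1/2}$ solve $-\Delta\chi=\frac38|\nabla v^1|^2\chi$. Together with the constants they span a three-dimensional space on which this form is negative definite. By Theorem \ref{thmain}, $\Ind(u_k)\ge3$. Since $\Null(u_k)\ge10$, we get $\Ind^*(u_k)\ge13$. \qed

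\end{document}
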